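\documentclass[preprint,3p,times]{elsarticle}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\set}[2]{\{#1 : #2\}}
\newcommand{\cantor}{2^\omega}
\newcommand{\baire}{\omega^\omega}
\newcommand{\pow}[1]{\operatorname{Pow}(#1)}
\newcommand{\symdiff}{\mathbin{\triangle}}
\newcommand{\rest}{\mathord{\upharpoonright}}
\newcommand{\cat}{{}^\frown}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\fin}{\mathsf{Fin}}

\begin{document}

\begin{frontmatter}

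\title{$G_\delta$ maximal incomparable families for $F_\sigma$ ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two subsets $a,b$ of $\omega$ are incomparable if $a\setminus b$ and $b\setminus a$ are both infinite.
Campero-Arena, Cancino, Hru\v{s}\'ak, Meza-Alc\'antara and Miranda-Perea asked whether a maximal family of pairwise incomparable sets can be analytic, and showed that it cannot be $K_\sigma$.
We answer their question by constructing a $G_\delta$ maximal incomparable family.
More generally, we prove that every $F_\sigma$ ideal $\mathcal{I}$ admits a $G_\delta$ maximal $\mathcal{I}$-incomparable family and no $F_\sigma$ one.
It follows that ZFC proves the existence of a maximal incomparable family that is both meager and null.
We also construct a non-null one in ZFC.
\end{abstract}

\begin{keyword}
incomparable families \sep definable maximal families \sep $F_\sigma$ ideals \sep almost disjoint coding

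\MSC[2020] 03E15 \sep 03E05
\end{keyword}
\end{frontmatter}

\section{Introduction}

Sets $a,b\subseteq\omega$ are \emph{incomparable} if neither is almost contained in the other.
An \emph{incomparable family} is a family of pairwise incomparable infinite, coinfinite sets.
Such a family is \emph{maximal} if every subset of $\omega$ is comparable with one of its members.
Campero-Arena, Cancino, Hru\v{s}\'ak and Miranda-Perea \cite{CCHM} answered a question of Monk by showing that every maximal incomparable family has size continuum.

Zorn's lemma produces maximal families but says nothing about their complexity, and the complexity varies with the kind of family.
No infinite maximal almost disjoint family is analytic \cite{Mathias}, and no maximal independent family is analytic \cite{Miller}.
On the other hand, maximal eventually different families can be Borel, by Horowitz and Shelah \cite{HS}, and even closed, by Schrittesser \cite{S}.
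Campero-Arena, Cancino, Hru\v{s}\'ak, Meza-Alc\'antara and Miranda-Perea \cite{CCHMM} asked whether there is an analytic maximal incomparable family.
They proved that there is no $K_\sigma$ one, and we know of no later progress on the question.
We show that the answer is positive at the first Borel level that their result leaves available.

\begin{mainthm}\label{mthm:fin}
There is a $G_\delta$ maximal incomparable family.
\end{mainthm}

\subsection*{Incomparability modulo an ideal}
Replacing ``finite'' by ``in $\CI$'' gives the notion of a maximal \emph{$\CI$-incomparable} family for an ideal $\CI$ on $\omega$.
For eventually different families, the corresponding relativization was studied by He, Luo, Schrittesser and Zhang \cite{HLSZ}, who obtained closed maximal families for all $F_\sigma$ ideals.
We determine the least Borel complexity of maximal incomparable families for the same class of ideals.
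Theorem~\ref{mthm:fin} is the case $\CI=\fin$ of the following.

\begin{mainthm}\label{mthm:ideal}
Let $\CI$ be an $F_\sigma$ ideal.
Then there is a $G_\delta$ maximal $\CI$-incomparable family, and there is no $F_\sigma$ one.
\end{mainthm}

Our starting point is an idea of Horowitz and Shelah \cite{HS}: each potential counterexample to maximality receives its own member of an almost disjoint family, which is then used to capture it.
We call this member a \emph{signature}, and we try to capture a set $x$ from above by the union of $x$ and a signature coding $x$.
Two difficulties arise.
First, two sets obtained in this way may be comparable.
When this happens, we put the union of their two signatures into the family, so that the larger set is captured from below.
Second, $x$ may contain so many signatures that these comparabilities cannot be controlled.
We deal with this by an infinite nested system of further signatures.
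Either $x$ is captured from below by one of them, or the signatures below $x$ form a $\sigma$-compact set, and then a generic signature works.
To reach the class $G_\delta$, we let each signature record the witnesses that the construction uses, following an idea of Schrittesser \cite{S}.

\subsection*{Measure and category}
In \cite{CCHMM}, maximal incomparable families that are both meager and null are constructed from $\mathfrak{r}=\mathfrak{c}$ or from a completely separable maximal almost disjoint family.
Theorem~\ref{mthm:fin} removes these hypotheses.

\begin{maincor}\label{mcor:small}
There is a maximal incomparable family that is nowhere dense and null.
\end{maincor}

The same paper shows that non-null incomparable families exist consistently.
A short separate argument gives one in ZFC (Proposition~\ref{prop:nonnull}).

\subsection*{Organization}
The definitions and the quoted results are gathered in Section~\ref{sec:prelim}.
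Section~\ref{sec:signatures} builds the signatures and proves the dichotomy described above.
In Section~\ref{sec:family} we define the family and show that it is maximal incomparable.
Its complexity is computed in Section~\ref{sec:complexity}, which completes the proof of Theorem~\ref{mthm:ideal}.
Measure and category are treated in Section~\ref{sec:applications}.

\section{Preliminaries}\label{sec:prelim}

We use \cite{K} as a general reference for descriptive set theory.
Subsets of $\omega$ are regarded as points of $\cantor$, which carries its usual topology and measure.
A natural number $m$ is identified with $\{0,\dots,m-1\}$.
For sequences $s$ and $t$, we write $s\preceq t$ if $s$ is an initial segment of $t$.
For $s\in\omega^{<\omega}$, we put $[s]=\set{h\in\baire}{s\preceq h}$.
Two sets are \emph{almost disjoint} if their intersection is finite.

\subsection{Incomparable families}
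All ideals are proper ideals on $\omega$ that contain the ideal $\fin$ of finite sets.
Given an ideal $\CI$, sets outside $\CI$ are called \emph{positive}, and we write
\[
a\leq b \quad\iff\quad a\setminus b\in\CI.
\]
The sets $a$ and $b$ are \emph{comparable} if $a\leq b$ or $b\leq a$.
A family $\CA\subseteq\pow{\omega}$ is \emph{$\CI$-incomparable} if no two distinct members are comparable and both $a$ and $\omega\setminus a$ are positive for every $a\in\CA$.
The second requirement only excludes trivial examples such as $\{\omega\}$, and it follows from the first when $\CA$ has at least two members.
The family is \emph{maximal} if every $x\subseteq\omega$ is comparable with a member of $\CA$.

\subsection{\texorpdfstring{$F_\sigma$}{F-sigma} ideals}
A \emph{lower semicontinuous submeasure} is a monotone, subadditive map $\varphi\colon\pow{\omega}\to[0,\infty]$ such that $\varphi(\varnothing)=0$ and $\varphi(a)=\sup_n\varphi(a\cap n)$ for all $a$.

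\begin{theorem}[Mazur \cite{Mazur}]\label{thm:Mazur}
For every $F_\sigma$ ideal $\CI$ there is a lower semicontinuous submeasure $\varphi$ such that $\CI=\set{a\subseteq\omega}{\varphi(a)<\infty}$.
\end{theorem}

In Sections~\ref{sec:signatures}--\ref{sec:complexity}, an $F_\sigma$ ideal $\CI$ and such a submeasure $\varphi$ are fixed.
For Theorem~\ref{mthm:fin} one may take $\varphi(a)=\abs{a}$.
For $m\in\omega$, put
\[
a\leq_m b\quad\iff\quad\varphi(a\setminus b)\leq m.
\]
Each $\leq_m$ is a closed relation on $\cantor$, and $a\leq b$ holds if and only if $a\leq_m b$ for some $m$.

\subsection{Descriptive set theory}
Besides the Baire category theorem, we use the fact that the projection of a closed set along a compact factor is closed, and the following two results.

\begin{theorem}[{\cite[Theorem~3.11]{K}}]\label{thm:Polish}
A subspace of a Polish space is Polish if and only if it is $G_\delta$.
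\end{theorem}

\begin{theorem}[Mycielski \cite{Mycielski}]\label{thm:Mycielski}
If $R\subseteq\cantor\times\cantor$ is null, then there is a nonempty perfect set $P\subseteq\cantor$ such that $(x,y)\notin R$ for all distinct $x,y\in P$.
\end{theorem}

The second result is needed only for Proposition~\ref{prop:nonnull}.

\section{Signatures}\label{sec:signatures}

In this section we construct an almost disjoint family of positive sets, indexed by countably many closed subsets of $\baire$.
We then show that each set either contains a member of a designated subfamily or lies above only $\sigma$-compactly many members.

Since every cofinite set has infinite submeasure, we can fix pairwise disjoint nonempty finite sets $B_n$, $n\in\omega$, with
\begin{equation}\label{eq:blocks}
\varphi(B_n)\geq n^2
\qquad\text{and}\qquad
\min B_n>3n.
\end{equation}
For $w,x\subseteq\omega$ and $d\in\omega$, let
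\[
B(w)=\bigcup_{n\in w}B_n,
\qquad
\pi_d(x)=\set{n\in\omega}{\varphi(B_n\setminus x)\leq dn}.
\]
Whether $n\in\pi_d(x)$ depends only on $x\cap B_n$, so it is a clopen condition on $x$.
The inequality $\varphi(B_n\setminus x)\leq\varphi(B_n\setminus a)+\varphi(a\setminus x)$ gives
\begin{equation}\label{eq:shift}
a\leq_m x\quad\implies\quad\pi_d(a)\setminus m\subseteq\pi_{d+1}(x).
\end{equation}

Fix also a map $\lambda=(\lambda_0,\lambda_1)\colon\omega\to2\times\omega$ that takes every value infinitely often.
Each $h\in\baire$ determines, continuously, a set $y_h\subseteq\omega$ and a function $f_h\in\baire$ by
\[
y_h=\set{j\in\omega}{\lambda_0(h(j))=1},
\qquad
f_h(j)=\lambda_1(h(j)).
\]

\subsection{Nested trees of finite sets}
Let $T=\omega^{<\omega}\setminus\{\varnothing\}$.
A \emph{layer} is an infinite family of pairwise disjoint nonempty finite subsets of $\omega$ that has only finitely many members of each size.
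A \emph{tiled tree} is a family $W=(W_t)_{t\in T}$ of pairwise disjoint sets that together form a layer.
The sets $W_t$ are its \emph{tiles}.
For $k\geq1$, the tiles $W_t$ with $t\in\omega^k$ form its \emph{$k$-th level}, which is again a layer.
For $h\in\baire$, put
\[
W[h]=\bigcup_{k\geq1}W_{h\rest k}.
\]

\begin{lemma}\label{lem:refine}
For every layer $\CL$ there is a tiled tree $W$ such that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item every tile of $W$ is contained in a member of $\CL$;
\item\label{item:dense} for every $s\in\omega^{<\omega}$ and $i\in2$, all but finitely many members of $\CL$ contain a tile $W_{s\cat n}$ with $\lambda_0(n)=i$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $u\in\CL$, let $r(u)=\lfloor\sqrt{\abs{u}}\rfloor$, and choose pairwise disjoint sets $u_0,\dots,u_{r(u)-1}\subseteq u$, each of size $r(u)$.
Enumerate $\omega^{<\omega}\times2$ without repetitions as $(s_j,i_j)_{j\in\omega}$.
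For each $j$, all but finitely many $u\in\CL$ satisfy $r(u)>j$.
We may therefore let the sets $W_{s_j\cat n}$ with $\lambda_0(n)=i_j$ enumerate $\set{u_j}{u\in\CL,\ r(u)>j}$ without repetitions.
This defines $W_t$ exactly once for each $t\in T$.
The tiles are pairwise disjoint, and only finitely many have a given size because $r$ is finite-to-one.
Both (a) and (b) hold by construction.
\end{proof}

Let $\Sigma$ be the set of finite sequences of positive integers.
We define a tiled tree $W^\sigma$ for each $\sigma\in\Sigma$.
First choose a tiled tree $W^\varnothing$ and pairwise distinct numbers $z_t$, $t\in T$, such that no $z_t$ lies in a tile of $W^\varnothing$ and
\begin{equation}\label{eq:high}
\min W^\varnothing_t\geq t(0)\qquad(t\in T).
\end{equation}
This is done by recursion along an enumeration of $T$.
Given $W^\sigma$ and $k\geq1$, let $W^{\sigma\cat k}$ be obtained by applying Lemma~\ref{lem:refine} to the $k$-th level of $W^\sigma$.
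By induction,
\begin{equation}\label{eq:nested}
\sigma\cat k\preceq\tau
\quad\implies\quad
\text{each tile of $W^\tau$ is contained in a tile of the $k$-th level of $W^\sigma$.}
\end{equation}

We now define the \emph{signatures} $b^\sigma_h$, for $\sigma\in\Sigma$ and $h\in E_\sigma$.
For $\sigma=\varnothing$, let
\[
E_\varnothing=\baire,
\qquad
b^\varnothing_h=S_h=B(W^\varnothing[h]).
\]
For $\sigma\neq\varnothing$, let
\[
E_\sigma=\set{h\in\baire}{W^\sigma[h]\subseteq\pi_{\abs{\sigma}}(y_h)},
\qquad
b^\sigma_h=y_h\cap B(W^\sigma[h]).
\]
The sets $E_\sigma$ are closed, and they contain every $h$ with $y_h=\omega$.
The maps $h\mapsto b^\sigma_h$ are continuous.
In both cases,
\begin{equation}\label{eq:large}
W^\sigma[h]\subseteq\pi_{\abs{\sigma}}(b^\sigma_h)
\qquad(h\in E_\sigma).
\end{equation}
Finally, for $g\in\baire$, let
\[
Z_g=B(\set{z_{g\rest k}}{k\geq1}).
\]

\begin{lemma}\label{lem:ad}
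The signatures are positive, and signatures with different indices $(\sigma,h)$ are almost disjoint.
Each $Z_g$ is positive and disjoint from every signature.
\end{lemma}

\begin{proof}
By \eqref{eq:blocks} and \eqref{eq:large}, $\varphi(b^\sigma_h)\geq n^2-\abs{\sigma}n$ for every $n$ in the infinite set $W^\sigma[h]$.
Hence $b^\sigma_h$ is positive.
The set $Z_g$ is positive by \eqref{eq:blocks}.
It is disjoint from the signatures because, by \eqref{eq:nested}, no $z_t$ lies in a tile of any $W^\sigma$.

It remains to see that $W^\sigma[h]\cap W^\tau[g]$ is finite when $(\sigma,h)\neq(\tau,g)$.
If $\sigma=\tau$, this holds because $h$ and $g$ have finitely many common initial segments.
If $\sigma\cat k\preceq\tau$, the intersection is contained in $W^\sigma_{h\rest k}$ by \eqref{eq:nested}, and the case $\tau\cat k\preceq\sigma$ is symmetric.
Otherwise $\rho\cat k\preceq\sigma$ and $\rho\cat l\preceq\tau$ for some $\rho$ and $k\neq l$.
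The two sets are then covered by different levels of $W^\rho$, so they are disjoint.
\end{proof}

\subsection{Thin sets}
For $x\subseteq\omega$, $\sigma\in\Sigma$ and $k\geq1$, let
\[
F^\sigma_k(x)=\set{t\in\omega^k}{W^\sigma_t\subseteq\pi_{\abs{\sigma}+1}(x)}.
\]
We call $x$ \emph{thin} if all the sets $F^\sigma_k(x)$ are finite.

\begin{lemma}\label{lem:thick}
If $x$ is not thin, then $b^\tau_h\subseteq x$ for some $\tau\neq\varnothing$ and $h\in E_\tau$.
\end{lemma}

\begin{proof}
Suppose that $F^\sigma_k(x)$ is infinite, and put $\tau=\sigma\cat k$.
By Lemma~\ref{lem:refine}\ref{item:dense}, we can choose $h(0),h(1),\dots$ successively so that $\lambda_0(h(j))=x(j)$ and $W^\tau_{h\rest(j+1)}\subseteq W^\sigma_t$ for some $t\in F^\sigma_k(x)$.
Then $y_h=x$ and
\[
W^\tau[h]\subseteq\pi_{\abs{\sigma}+1}(x)=\pi_{\abs{\tau}}(y_h).
\]
Thus $h\in E_\tau$ and $b^\tau_h\subseteq y_h=x$.
\end{proof}

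\subsection{Codes}
Using a fixed bijection between $\Sigma\times(\omega\setminus\{0\})$ and $\omega$, we write $f(\sigma,k)$ for the values of a function $f\in\baire$.
We say that $f$ \emph{bounds} $x$ if, for all $\sigma$ and $k$, every entry of every $t\in F^\sigma_k(x)$ is less than $f(\sigma,k)$.
A set is thin exactly when some function bounds it.

A point $g\in\baire$ is a \emph{code} if:
\begin{enumerate}[label=(C\arabic*),ref=C\arabic*]
\item\label{item:C1} $f_g$ bounds $y_g$;
\item\label{item:C2} for every $k\geq1$, no member of $F^\varnothing_{k+1}(y_g)$ extends $g\rest k$.
\end{enumerate}
Let $V$ be the set of codes.
Both conditions are intersections of clopen conditions, so $V$ is closed.
Condition~\eqref{item:C2} is included for use in Section~\ref{sec:complexity}.
With each $g\in V$ we associate the set
\[
c_g=y_g\cup S_g\cup Z_g,
\]
which depends continuously on $g$.

\begin{lemma}\label{lem:many-codes}
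Suppose that $f$ bounds $x$.
Then $P=\set{g\in V}{y_g=x \text{ and } f_g=f}$ is the set of branches of a nonempty tree on $\omega$ in which every node has infinitely many immediate successors.
In particular, compact subsets of $P$ are nowhere dense in $P$.
\end{lemma}

\begin{proof}
The tree consists of those $s\in\omega^{<\omega}$ such that $\lambda(s(j))=(x(j),f(j))$ for $j<\abs{s}$, and no member of $F^\varnothing_{k+1}(x)$ extends $s\rest k$ for $1\leq k\leq\abs{s}$.
Given a node $s$, infinitely many $n$ have the value of $\lambda$ that is required of $s\cat n$.
Only finitely many of them are excluded by the finite set $F^\varnothing_{\abs{s}+2}(x)$.
\end{proof}

The next lemma is the counterpart of Lemma~\ref{lem:thick} for thin sets.
We shall use it both for maximality and for the complexity computation.

\begin{lemma}\label{lem:compact}
Let $K\subseteq V$ be compact, $\sigma\in\Sigma$ and $m\in\omega$.
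Then the set
\[
H^\sigma_m(K)=\set{h\in E_\sigma}{(\exists g\in K)\ b^\sigma_h\leq_m c_g}
\]
is compact.
\end{lemma}

\begin{proof}
The set is closed, being the projection of a closed set along $K$.
It therefore suffices to show, for each $k\geq1$, that $h\rest k$ takes finitely many values as $h$ ranges over $H^\sigma_m(K)$.

We first check that $F=\bigcup_{g\in K}F^\sigma_k(c_g)$ is finite.
Let $l=k$ if $\sigma=\varnothing$, and $l=\sigma(0)$ otherwise.
By \eqref{eq:nested}, each $W^\sigma_t$ with $t\in\omega^k$ is contained in a tile of the $l$-th level of $W^\varnothing$.
Since $K$ is compact, the set
\[
w=\bigcup_{g\in K}W^\varnothing_{g\rest l}
\]
is finite, so it meets only finitely many of the tiles $W^\sigma_t$.
Suppose that $g\in K$, $t\in F^\sigma_k(c_g)$ and $W^\sigma_t\cap w=\varnothing$.
Then $B(W^\sigma_t)$ is disjoint from $S_g\cup Z_g$, so $t\in F^\sigma_k(y_g)$.
By \eqref{item:C1}, the entries of $t$ are less than $\max_{g'\in K}f_{g'}(\sigma,k)$, and this maximum exists by compactness.
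Hence $F$ is finite.

Now let $h\in E_\sigma$ and $g\in K$ satisfy $b^\sigma_h\leq_m c_g$.
By \eqref{eq:shift} and \eqref{eq:large},
\[
W^\sigma[h]\setminus m\subseteq\pi_{\abs{\sigma}+1}(c_g).
\]
So either $h\rest k\in F$, or $W^\sigma_{h\rest k}$ contains a number less than $m$.
This leaves finitely many possibilities for $h\rest k$.
\end{proof}

\section{A maximal incomparable family}\label{sec:family}

The family has three parts.
The first two are
\begin{align*}
\CA_0&=\set{b^\sigma_h}{\sigma\neq\varnothing,\ h\in E_\sigma},\\
\CA_1&=\set{S_g\cup S_h}{g,h\in V,\ g\neq h,\ \text{and $c_g$ and $c_h$ are comparable}}.
\end{align*}
We call the members of $\CA_0\cup\CA_1$ \emph{small}.
Each small set is a union of one or two signatures, which we call its \emph{constituents}.
By Lemma~\ref{lem:ad}, they are determined by the set.
The third part is
\[
\CA_2=\set{c_g}{g\in V^*},
\qquad\text{where}\qquad
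V^*=\set{g\in V}{a\not\leq c_g\text{ for every small }a}.
\]
Put $\CA=\CA_0\cup\CA_1\cup\CA_2$.

\begin{prop}\label{prop:incomparable}
The family $\CA$ is $\CI$-incomparable.
Moreover, the three parts are pairwise disjoint, and $g\mapsto c_g$ is injective on $V^*$.
\end{prop}

\begin{proof}
Let $a$ and $a'$ be distinct small sets.
Members of $\CA_0$ have one constituent, with $\sigma\neq\varnothing$, and members of $\CA_1$ have two, both with $\sigma=\varnothing$.
So $\CA_0$ and $\CA_1$ are disjoint, and $a$ has a constituent that is not a constituent of $a'$.
By Lemma~\ref{lem:ad}, this constituent is positive and almost disjoint from $a'$.
Hence $a\not\leq a'$.

Let $a$ be small and $g\in V^*$.
Then $a\not\leq c_g$ by the definition of $V^*$.
Also $c_g\not\leq a$, because $Z_g$ is a positive subset of $c_g$ disjoint from $a$.

Finally, let $g,h\in V^*$ be distinct, and suppose that $c_h\leq c_g$.
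Then $S_g\cup S_h\in\CA_1$.
Since $S_g\subseteq c_g$ and $S_h\subseteq c_h$, we have $S_g\cup S_h\leq c_g$, which contradicts $g\in V^*$.

Thus distinct members of $\CA$ are incomparable, and the two additional assertions hold.
As $\CA_0$ has more than one member, $\CA$ is $\CI$-incomparable.
\end{proof}

\begin{prop}\label{prop:maximal}
Every $x\subseteq\omega$ is comparable with a member of $\CA$.
\end{prop}

\begin{proof}
Assume that no $a\in\CA$ satisfies $a\leq x$.
We shall find $g\in V^*$ with $x\subseteq c_g$.

For every code $h$, the set $c_h$ either belongs to $\CA_2$ or lies above a small set.
Our assumption therefore gives
\begin{equation}\label{eq:no-candidate}
c_h\not\leq x\qquad(h\in V).
\end{equation}
By Lemma~\ref{lem:thick}, it also implies that $x$ is thin.
Choose $f$ that bounds $x$, and let $P$ be the nonempty closed set of Lemma~\ref{lem:many-codes}.
For $g\in P$ we have $c_g=x\cup S_g\cup Z_g$.

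Fix $g_*\in P$, and put $K_n=V\cap H^\varnothing_n(\{g_*\})$ for $n\in\omega$.
These sets are compact by Lemma~\ref{lem:compact}.
Since $x\subseteq c_{g_*}$, every code $h$ with $S_h\leq x$ belongs to some $K_n$.
For $m,n\in\omega$, consider
\begin{align*}
M_{m,n}&=\set{g\in P}{(\exists h\in K_n)\ c_g\leq_m c_h},\\
N_{m,n}&=\set{g\in P}{(\exists h\in K_n)\ c_h\leq_m c_g}.
\end{align*}
We claim that all these sets are nowhere dense in $P$.

Since $S_g\subseteq c_g$, the set $M_{m,n}$ is contained in $P\cap H^\varnothing_m(K_n)$.
The latter set is compact by Lemma~\ref{lem:compact}, and hence nowhere dense in $P$ by Lemma~\ref{lem:many-codes}.

The set $N_{m,n}$ is closed because $K_n$ is compact.
Suppose that it contains a nonempty set of the form $[s]\cap P$.
By Lemma~\ref{lem:many-codes}, there are $g_i\in[s]\cap P$, $i\in\omega$, such that the numbers $g_i(\abs{s})$ are pairwise distinct.
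Let $e$ be the finite set
\[
e=\bigcup_{1\leq k\leq\abs{s}}B\bigl(W^\varnothing_{s\rest k}\cup\{z_{s\rest k}\}\bigr).
\]
The sets $S_{g_i}\cup Z_{g_i}$ all contain $e$ and are pairwise disjoint outside $e$.
Hence $c_{g_i}\to x\cup e$ in $\cantor$.
Choose $h_i\in K_n$ with $c_{h_i}\leq_m c_{g_i}$.
After passing to a subsequence, $h_i\to h$ for some $h\in K_n$.
Since $\leq_m$ is closed, $c_h\leq_m x\cup e$.
Thus $c_h\leq x$, contrary to \eqref{eq:no-candidate}.
The claim follows.

By the Baire category theorem, some $g\in P$ lies in none of the sets $M_{m,n}$ and $N_{m,n}$.
For this $g$,
\begin{equation}\label{eq:generic}
h\in V\ \text{ and }\ S_h\leq x
\quad\implies\quad
\text{$c_g$ and $c_h$ are incomparable.}
\end{equation}
We verify that $g\in V^*$.
Suppose that $a$ is small and $a\leq c_g=x\cup S_g\cup Z_g$.
Any constituent $b$ of $a$ other than $S_g$ is almost disjoint from $S_g\cup Z_g$, so $b\leq x$.

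\medskip
\noindent\textbf{Case 1:} $S_g$ is not a constituent of $a$.

Then $a\leq x$, contrary to our assumption on $x$.

\medskip
\noindent\textbf{Case 2:} $S_g$ is a constituent of $a$.

Then $a=S_g\cup S_h$ for a code $h\neq g$ such that $c_g$ and $c_h$ are comparable.
As just noted, $S_h\leq x$.
This contradicts \eqref{eq:generic}.

\medskip
Hence $g\in V^*$, and $x\subseteq c_g\in\CA_2$.
\end{proof}

\section{The complexity of the family}\label{sec:complexity}

We now change each member of $\CA$ on a finite set so that the resulting family is $G_\delta$.
Such changes do not affect comparability.
The first step is to compute the complexity of $V^*$.

\begin{lemma}\label{lem:Vstar}
The set $V^*$ is $G_\delta$ in $\baire$.
\end{lemma}

\begin{proof}
The set $V\setminus V^*$ is the union of the countably many sets
\begin{align*}
C_{\sigma,m}&=\set{g\in V}{(\exists h\in E_\sigma)\ b^\sigma_h\leq_m c_g},\\
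D_{l,m}&=\set{g\in V}{(\exists h,h'\in V)\ (h\rest l\neq h'\rest l\ \land\ c_h\leq_m c_{h'}\ \land\ S_h\cup S_{h'}\leq_m c_g)},
\end{align*}
where $\sigma\neq\varnothing$ and $l,m\in\omega$.
We show that each of them is closed.

Let $g_i\to g$ in $V$, so that $K=\set{g_i}{i\in\omega}\cup\{g\}$ is a compact subset of $V$.
If every $g_i$ belongs to $C_{\sigma,m}$, then the witnesses $h_i$ lie in $H^\sigma_m(K)$.
If every $g_i$ belongs to $D_{l,m}$, then the witnesses $h_i,h'_i$ lie in $H^\varnothing_m(K)$.
In either case, Lemma~\ref{lem:compact} gives a subsequence along which the witnesses converge.
The conditions on $g$ and the witnesses are closed, so the limits are witnesses for $g$.
\end{proof}

For $p\in\omega$ and $a\subseteq\omega$, let
\[
a^{(p)}=\{p\}\cup\set{n\in a}{n>p}.
\]
We divide $\CA$ into countably many pieces and use the least element $p$ to mark the piece to which a set belongs.

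\begin{theorem}\label{thm:Gdelta}
There is a $G_\delta$ maximal $\CI$-incomparable family.
\end{theorem}

\begin{proof}
Let $(\sigma_q)_{q\in\omega}$ enumerate $\Sigma\setminus\{\varnothing\}$ without repetitions.
Let $(s_q,t_q,m_q)_{q\in\omega}$ enumerate, without repetitions, the triples $(r\cat i,\,r\cat j,\,m)$ with $r\in\omega^{<\omega}$, $i<j$ and $m\in\omega$.
For each $p\in\omega$, define a space $Y_p$ and a continuous map $\Phi_p\colon Y_p\to\CA$ as follows.
\begin{itemize}
\item If $p=3q$, let $Y_p=\set{g\in V^*}{g(0)=q}$ and $\Phi_p(g)=c_g$.
\item If $p=3q+1$, let $Y_p=E_{\sigma_q}$ and $\Phi_p(h)=b^{\sigma_q}_h$.
\item If $p=3q+2$, let $Y_p$ be the set of pairs $(g,h)\in V\times V$ such that $s_q\preceq g$, $t_q\preceq h$, and $m_q$ is the least $m$ for which $c_g\leq_m c_h$ or $c_h\leq_m c_g$.
Let $\Phi_p(g,h)=S_g\cup S_h$.
\end{itemize}
These spaces are, respectively, $G_\delta$ by Lemma~\ref{lem:Vstar}, closed, and a difference of two closed sets.
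So each $Y_p$ is Polish.
By Lemma~\ref{lem:ad} and Proposition~\ref{prop:incomparable}, each member of $\CA$ equals $\Phi_p(u)$ for exactly one pair $(p,u)$.
Put
\[
\Psi_p(u)=\Phi_p(u)^{(p)},
\qquad
\CA'=\bigcup_{p\in\omega}\Psi_p[Y_p].
\]
Thus $\CA'$ consists of one finite modification of each member of $\CA$.
By Propositions~\ref{prop:incomparable} and~\ref{prop:maximal}, it is a maximal $\CI$-incomparable family.

We claim that each $\Psi_p$ is a homeomorphism onto its image.
It is continuous, so it suffices to show that $\Psi_p(u_i)\to\Psi_p(u)$ implies $u_i\to u$.
Assume the former.
Then every $n>p$ in $\Phi_p(u)$ belongs to $\Phi_p(u_i)$ for all large $i$.

\medskip
\noindent\textbf{Case 1:} $p=3q$.

Write $u=g$ and $u_i=g_i$.
We prove by induction on $k\geq1$ that $g_i\rest k=g\rest k$ for all large $i$.
For $k=1$ this holds by the definition of $Y_p$.
Suppose that it holds for $k$, and let $t=g\rest(k+1)$.
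The finite set $B(W^\varnothing_t)$ is contained in $c_g$.
By \eqref{eq:blocks} and \eqref{eq:high}, all its elements exceed $3t(0)=p$.
So for all large $i$ we have
\[
B(W^\varnothing_t)\subseteq c_{g_i}
\qquad\text{and}\qquad
g_i\rest k\preceq t.
\]
Fix such an $i$, and suppose that $t\not\preceq g_i$.
Then $B(W^\varnothing_t)$ is disjoint from $S_{g_i}\cup Z_{g_i}$, so it is contained in $y_{g_i}$.
Hence $t\in F^\varnothing_{k+1}(y_{g_i})$, which contradicts \eqref{item:C2} for $g_i$.
Therefore $t\preceq g_i$.

\medskip
\noindent\textbf{Case 2:} $p=3q+1$.

Write $\sigma=\sigma_q$, $u=h$ and $u_i=h_i$, and let $k\in\omega$.
Since $b^\sigma_h$ is infinite, it has an element $n>p$ that lies in $B(W^\sigma_{h\rest l})$ for some $l\geq k$.
For large $i$ we have $n\in b^\sigma_{h_i}$.
The tiles of $W^\sigma$ are pairwise disjoint, so $h\rest l\preceq h_i$.

\medskip
\noindent\textbf{Case 3:} $p=3q+2$.

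Write $u=(g,h)$ and $u_i=(g_i,h_i)$, and let $k\geq\abs{s_q}$.
Choose $l\geq k$ and $n>p$ with $n\in B(W^\varnothing_{g\rest l})$.
For large $i$ we have $n\in S_{g_i}\cup S_{h_i}$, so $g\rest l$ is an initial segment of $g_i$ or of $h_i$.
The second alternative is impossible, because $s_q\preceq g\rest l$ and $t_q\preceq h_i$.
Hence $g_i\to g$, and symmetrically $h_i\to h$.

\medskip
This proves the claim.
By Theorem~\ref{thm:Polish}, each $\Psi_p[Y_p]$ is $G_\delta$.
It is contained in the clopen set $U_p$ of all sets with least element $p$.
The sets $U_p$ partition $\cantor\setminus\{\varnothing\}$, so
\[
\cantor\setminus\CA'=\{\varnothing\}\cup\bigcup_{p\in\omega}\bigl(U_p\setminus\Psi_p[Y_p]\bigr)
\]
is $F_\sigma$.
\end{proof}

The lower bound is due to \cite{CCHMM} for $\CI=\fin$.
We include the short proof of the general case.

\begin{prop}\label{prop:not-Fsigma}
No maximal $\CI$-incomparable family is $F_\sigma$.
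\end{prop}

\begin{proof}
Suppose that $\bigcup_nL_n$ is such a family, with each $L_n$ compact.
By maximality, $\cantor$ is covered by the closed sets
\[
\set{x}{(\exists a\in L_n)\ x\leq_m a}
\qquad\text{and}\qquad
\set{x}{(\exists a\in L_n)\ a\leq_m x}
\qquad(m,n\in\omega).
\]
One of them has nonempty interior, so it contains both a cofinite set and a finite set.
If it is of the first kind, some member $a$ of the family has $\omega\setminus a\in\CI$.
If it is of the second kind, some member lies in $\CI$.
Both are excluded by the definition of an $\CI$-incomparable family.
\end{proof}

Theorem~\ref{thm:Gdelta} and Proposition~\ref{prop:not-Fsigma} together prove Theorem~\ref{mthm:ideal}, and hence Theorem~\ref{mthm:fin}.

Our arguments rely on $\leq$ being a countable union of closed relations.
They do not cover, for instance, the ideal of sets of asymptotic density zero.

\begin{question}
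Does every Borel ideal $\CI$ admit a Borel maximal $\CI$-incomparable family?
\end{question}

\section{Applications to measure and category}\label{sec:applications}

In this section $\CI=\fin$.

\begin{proof}[Proof of Corollary~\ref{mcor:small}]
Let $\CA$ be a $G_\delta$ maximal incomparable family.
Distinct members of $\CA$ have infinite symmetric difference.
Hence the translates
\[
\CA_e=\set{a\symdiff e}{a\in\CA}
\qquad(e\in\fin)
\]
are pairwise disjoint.
They are Borel and all have the measure of $\CA$, so $\CA$ is null.

Suppose that $\CA$ is dense in a basic open set $U$ determined by the first $n$ coordinates.
Then $\CA$ and $\CA_{\{n\}}$ are disjoint $G_\delta$ sets that are both dense in $U$.
This contradicts the Baire category theorem, so $\CA$ is nowhere dense.
\end{proof}

The argument above shows that every measurable incomparable family is null.
We close by showing, in ZFC, that measurability cannot be dropped.

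\begin{prop}\label{prop:nonnull}
There is a maximal incomparable family that is not null.
\end{prop}

\begin{proof}
Let $(N_\alpha)_{\alpha<\mathfrak{c}}$ list the Borel null subsets of $\cantor$.
We recursively choose pairwise incomparable sets $a_\alpha\notin N_\alpha$, each of asymptotic density $1/2$.

At stage $\alpha$, the strong law of large numbers shows that almost every pair $(x,y)$ has the following properties: $x\notin N_\alpha$, and the sets $x$, $x\cap y$ and $x\cup y$ have densities $1/2$, $1/4$ and $3/4$, respectively.
By Theorem~\ref{thm:Mycielski}, there is a nonempty perfect set $P$ such that all pairs of distinct points of $P$ have these properties.
A set of density $1/2$ can neither be almost contained in a set of density $1/4$ nor almost contain a set of density $3/4$.
So each $a_\beta$ with $\beta<\alpha$ is almost contained in at most one member of $P$, and almost contains at most one.
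Since $\abs{P}=\mathfrak{c}$, we can choose $a_\alpha\in P$ incomparable with all of them.

The family $\set{a_\alpha}{\alpha<\mathfrak{c}}$ is incomparable and is contained in no Borel null set.
By Zorn's lemma it extends to a maximal incomparable family, which is not null either.
\end{proof}

\end{document}
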